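\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{deff}[lem]{Definition}

\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcQ{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\tF{\tilde{F}}
\def\one{\mathbf{1}}
\def\Tr{\operatorname{Tr}}
\def\dist{\operatorname{dist}}
\def\cond{\operatorname{cond}}

\begin{document}

\title[Zero-measure spectrum on the Sierpi\'nski carpet]{Zero-measure spectrum for a non-canonical diffusion on the Sierpi\'nski carpet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Qiu and Wang constructed a sub-Gaussian diffusion on the Sierpi\'nski carpet whose four edge cells carry a weight $\rho$. We prove that for $\rho\leq10^{-7}$ the spectrum of its generator on the unbounded carpet has Lebesgue measure zero, and that its Hausdorff dimension tends to $0$ with $\rho$. On the compact carpet there are spectral gaps at all scales and the Weyl limit does not exist. The proof replaces spectral decimation by an induction on scales at complex energies.
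\end{abstract}

\maketitle

\section{Introduction}

The spectrum of the Laplacian on the Sierpi\'nski gasket was computed by spectral decimation in \cite{RT,FuS}. It differs from Euclidean spectra in three ways. On the unbounded gasket it has Lebesgue measure zero \cite{Te}. On the compact gasket it has \textit{gaps}, meaning that $\limsup_j\lambda_{j+1}/\lambda_j>1$, and this improves the convergence of Fourier series \cite{St}. Finally, the eigenvalue counting function divided by its natural power has no limit.

Much of this picture extends to other finitely ramified fractals; see \cite{KL,BK,Sa,HSTZ}. Closest to our setting is the work of Chen and Teplyaev \cite{CT}, who showed that non-uniform self-similar weights on the half-line produce a Cantor spectrum of measure zero. All these results use the fact that a cell has finitely many boundary points, so that a change of scale acts on a finite-dimensional space.

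No such reduction is available on the Sierpi\'nski carpet. Brownian motion on the carpet is well understood as far as existence, heat kernel bounds, uniqueness and homogenization are concerned \cite{BB89,KZ,BB99,BBKT,CCQ}, but its spectrum is not. Hambly \cite{Ha} and Kajino \cite{Ka1,Ka2} proved that the heat trace is asymptotic to a power of $t$ times a periodic function of $\log t$, without deciding whether this function is constant. Finer questions have been studied mainly by numerical experiments \cite{BHS,BKS}. One would like to know whether the three phenomena above can occur on the carpet at all.

Recently, Cao, Qiu and Wang \cite{CQW} gave weight $1$ to the four corner cells of the standard carpet $F$, and weight $\rho>0$ to the four edge cells. Let $\mu$ be the corresponding self-similar measure on the unbounded carpet $\tF$. As a subsequential scaling limit, they obtained a $\mu$-symmetric diffusion $X$ on $\tF$ whose transition density satisfies
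\begin{equation}\label{e:hk}
\begin{split}
\frac{C_1}{\mu(B(x,t^{1/\beta}))}\exp\Big(-C_2\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)&\leq p_t(x,y)\\
\leq\frac{C_3}{\mu(B(x,t^{1/\beta}))}&\exp\Big(-C_4\Big(\frac{|x-y|^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)
\end{split}
\end{equation}
for all $x,y\in\tF$ and $t>0$, with some $\beta=\beta(\rho)\geq2$.

We show that all three phenomena occur for this diffusion when $\rho$ is small. Let $P_t=e^{-tH}$ be the semigroup of $X$ on $L^2(\tF,\mu)$, for any choice of the subsequence. Set
\[
K=\frac1{40\sqrt\rho},\qquad\gamma=\frac{\log64}{\log K},\qquad\kappa=\frac{\log9}{\log K}.
\]
If $\rho\leq10^{-7}$, then $K>79$ and $0<\kappa<\gamma<1$. Both exponents tend to $0$ with $\rho$. By a \textit{Cantor set} we mean a nonempty, closed, nowhere dense subset of $\R$ without isolated points.

\begin{thm}\label{thm1}
Let $0<\rho\leq10^{-7}$. There is $C>0$ such that, for every $\Lambda>0$ and $\delta\in(0,1)$, the set $\sigma(H)\cap[0,\Lambda]$ can be covered by at most $C\delta^{-\gamma}$ intervals of length $\delta\Lambda$.

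In particular, $\sigma(H)$ has Hausdorff dimension at most $\gamma$ and Lebesgue measure zero, and $H$ has no absolutely continuous spectrum. Moreover, $\sigma(H)$ is the union of a Cantor set and an at most countable set.
\end{thm}

Folding $\tF$ onto $F$ turns $X$ into a reflected diffusion on $F$, which satisfies \eqref{e:hk} for $t\leq1$ (see Section \ref{section6}). Let $e^{-tH_F}$ be its semigroup, let $N(\lambda)$ be the number of eigenvalues of $H_F$ in $[0,\lambda]$, and let $d_s=\frac{2\log8}{\beta\log3}$.

\begin{thm}\label{thm2}
Let $0<\rho\leq10^{-7}$. There is $c>0$ such that every interval $[\Lambda,2\Lambda]$, $\Lambda>0$, contains an interval of length $c\Lambda$ that is free of eigenvalues of $H_F$. We have $\Tr e^{-tH_F}\asymp t^{-d_s/2}$ for $t\leq1$, but neither of the limits
\[
\lim_{\lambda\to\infty}\lambda^{-d_s/2}N(\lambda),\qquad\lim_{t\to0}t^{d_s/2}\Tr e^{-tH_F}
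\]
exists.
\end{thm}

The same method controls the resolvent near the spectrum. The usual Combes--Thomas estimate \cite{CoT} has the exponent $1$ in place of $\kappa$ below, which corresponds to waves travelling at constant speed. Here they cover a distance of at most about $t^\kappa$ in time $t$.

\begin{thm}\label{thm3}
Let $0<\rho\leq10^{-7}$. There are $c,C>0$ such that the following hold for all Borel sets $Y,Z\subset\tF$ at distance $r$. If $|z|\leq\Lambda$ and $\eta=\dist(z,[0,\infty))>0$, then
\begin{equation}\label{e:ct}
\|\one_Y(H-z)^{-1}\one_Z\|\leq\frac2\eta\exp\big(-c\,r\Lambda^{1/\beta}(\eta/\Lambda)^\kappa\big).
\end{equation}
If $t\geq1$, then
\begin{equation}\label{e:transport}
\|\one_Ye^{-(1+it)H}\one_Z\|\leq Ct\exp\big(-c\,(rt^{-\kappa})^{1/2}\big).
\end{equation}
\end{thm}

We know of no earlier diffusion on the standard carpet for which any of the three phenomena has been proved. The bound $10^{-7}$ is not optimized, but the method does need a large contrast. It gives no information about these phenomena for Brownian motion, which is the case $\rho=1$. We also do not decide between point and singular continuous spectrum.

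The proof uses the reflection structure of $X$. Near a vertex of the grid, one can form certain linear combinations of the reflected pieces of a solution of $Hu=zu$ and obtain a new solution. For harmonic functions on two adjacent cells this is \cite[Lemma 3.1]{CQW}. We observe that, for small $\rho$, some of these operations are within $2\sqrt\rho$ of multiplication by the indicator function of a union of cells. This allows us to cut off a solution with a small error in $L^2$, and the error does not depend on the length of the cut. As a result, if solutions decay across cells of a given size at a non-real energy, then they decay across cells $9$ times larger at an energy $K$ times closer to the real axis. The larger cells hold only $64$ times as many states, and $K>64$.

The induction is in the spirit of the multiscale analysis of Fr\"ohlich and Spencer \cite{FrS}, although nothing is random and no energies are excluded. That high contrast opens gaps at a single scale is well known for periodic media \cite{HL}.

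Section \ref{section2} fixes the notation and states the results that we quote. Section \ref{section3} describes the local symmetries of $X$. Section \ref{section4} contains the induction on scales. Theorems \ref{thm1} and \ref{thm3} are proved in Section \ref{section5}, and Theorem \ref{thm2} in Section \ref{section6}.

\section{Notation}\label{section2}

From now on $0<\rho\leq10^{-7}$. The letters $c,C$ denote positive constants that may depend on $\rho$ and on the constants in \eqref{e:hk}.

\begin{deff}
For $e\in\{0,1,2\}^2\setminus\{(1,1)\}$, let $\Phi_e(x)=(x+e)/3$. Put $\rho_e=1$ if $e\in\{0,2\}^2$, and $\rho_e=\rho$ otherwise. The \textit{Sierpi\'nski carpet} $F$ is the attractor of these eight maps, and $\tF=\bigcup_{n\geq0}3^nF$. The measure $\mu$ on $\tF$ agrees on $F$ with the self-similar probability measure with weights $\rho_e/(4+4\rho)$, and satisfies $\mu(3Y)=(4+4\rho)\mu(Y)$.
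\end{deff}

Lines parallel to the axes are $\mu$-null. We write $\|u\|_Y$ for the norm in $L^2(Y,\mu)$, and omit $Y$ when $Y=\tF$. Functions are complex valued. Open balls of $\tF$ are denoted by $B(x,r)$ for the Euclidean norm, and by $B_\infty(x,r)$ for the maximum norm.

\begin{deff}
Let $n\in\Z$.

$(1)$. An \textit{$n$-cell} is a square $3^n([i,i+1]\times[j,j+1])$, with $i,j\in\Z$, whose interior meets $\tF$. It consists of four \textit{corner children}, four \textit{edge children} and a central \textit{hole}. Let $Q_n=[0,3^n]^2$. The \textit{weight} of an $n$-cell $Q$ is $w(Q)=\mu(Q)/\mu(Q_n)$.

$(2)$. The \textit{folding map} $\pi_n:\R^2\to Q_n$ is
\[
\pi_n(x_1,x_2)=\big(\dist(x_1,2\cdot3^n\Z),\,\dist(x_2,2\cdot3^n\Z)\big).
\]
For an $n$-cell $Q$, we denote by $\phi_Q:Q_n\to Q$ the inverse of $\pi_n|_Q$.

$(3)$. An \textit{$n$-vertex} $v$ is a corner of an $n$-cell, and $\mcQ(v)$ is the set of $n$-cells containing $v$. The \textit{star} and the \textit{core} of $v$ are
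\[
S_v=B_\infty(v,3^n),\qquad S_v'=B_\infty(v,3^n/2).
\]
The level $n$ will be clear from the context.
\end{deff}

A corner child has the weight of its parent, and an edge child has $\rho$ times this weight. In particular $w\leq1$. By the symmetry of the weights,
\begin{equation}\label{e:fold}
\int_Qf\,d\mu=w(Q)\int_{Q_n}f\circ\phi_Q\,d\mu\quad\hbox{ for every $n$-cell }Q.
\end{equation}
At each level, almost every point lies in one core and in four stars, so
\begin{equation}\label{e:overlap}
\sum_v\|g\|_{S_v'}^2=\|g\|^2,\qquad\sum_v\|g\|_{S_v}^2=4\|g\|^2.
\end{equation}

\begin{lem}\label{lem:stars}
The weights of two $n$-cells with a common side have ratio $\rho^{\pm1}$. For every $n$-vertex $v$, up to reflections and a common factor in the weights, $\mcQ(v)$ consists of
\begin{enumerate}
\item[(a)] one cell; or
\item[(b)] two cells with a common side, of weights $1$ and $\rho$; or
\item[(c)] four cells, whose weights form the array $(1,\rho)\otimes(1,\rho)$; or
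\item[(d)] three cells: a middle cell of weight $1$, and two \emph{arms} of weight $\rho$.
\end{enumerate}
Case $(d)$ occurs only if $v$ is a corner of the hole of a cell of level larger than $n$.
\end{lem}
\begin{proof}
Two cells with a common side descend from two adjacent children of their smallest common ancestor. One of these is a corner child and the other is an edge child. Below that level, the two lines of descent are mirror images. This proves the first claim.

The origin is in case (a). If $v\neq0$, let $l\geq n$ be maximal with $v\in3^l\Z^2$. The $n$-cells at $v$ arise from the $l$-cells at $v$ by repeatedly taking corner children, so we may assume $n=l$. Then $v$ lies in an $(n+1)$-cell $P$ and is not a corner of $P$. If $v$ is interior to $P$, it is a corner of the hole and we are in case (d). Otherwise $v$ lies on a side of $P$, between a corner child and an edge child. We are in case (c) if the square across this side is a cell, and in case (b) if it is not.
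\end{proof}

It follows that $\mu$ is doubling, and that $\mu(B(x,3^n))\asymp\mu(Q)$ for every $n$-cell $Q$ and $x\in Q\cap\tF$.\medskip

\noindent(The diffusion). For $j\geq0$, let $\tF_j$ be the union of all $(-j)$-cells. Let $\mu_j$ be the measure that spreads the mass $\mu(Q)$ uniformly over each such cell $Q$. Then $\mu_j\to\mu$ vaguely. Let $X^{(j)}$ be the reflected diffusion on $\tF_j$ associated with the form $3^{j(\beta-2)}\int|\nabla f|^2d\mu_j$ on $L^2(\mu_j)$, whose domain is the Sobolev space $W^{1,2}$ of the measure $\mu_j$. We use two facts from \cite[Theorem 6.3]{CQW} and its proof.

\begin{enumerate}
\item[(F1)] Along a subsequence, the law of $X^{(j)}$ started at $x_j$ converges weakly to the law of $X$ started at $x$, whenever $x_j\to x$. The limit $X$ is a $\mu$-symmetric Feller diffusion that satisfies \eqref{e:hk}.
\item[(F2)] For $\delta,t>0$, all large $j$ and all $x\in\tF_j$,
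\[
\mathbb P^x\Big(\sup_{s\leq t}|X^{(j)}_s-x|\geq\delta\Big)\leq C\exp\big(-c(\delta^\beta/t)^{\frac1{\beta-1}}\big).
\]
\end{enumerate}

\noindent(Dirichlet form). Let $(\mcE,\mcF)$ be the Dirichlet form of $X$. It is regular and strongly local, and we write $\Gamma$ for its energy measure. We take the jointly continuous version of $p_t$ \cite{BGK}. For an open set $U$, let $\mcF_c(U)$ be the space of functions in $\mcF$ with compact support in $U$.

By Andres and Barlow \cite[Theorem 1.12]{AB}, volume doubling and the upper bound in \eqref{e:hk} imply the following \textit{cutoff Sobolev inequality}. For $x\in\tF$ and $0<r<r'$, there is $\varphi\in\mcF$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B_\infty(x,r)$ and $\varphi=0$ off $B_\infty(x,r')$, such that
\begin{equation}\label{e:cs}
\int u^2d\Gamma(\varphi,\varphi)\leq\frac18\int\varphi^2d\Gamma(u,u)+\frac{C_S}{(r'-r)^\beta}\|u\|_{B_\infty(x,r')}^2
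\end{equation}
for all real $u\in\mcF$. In particular, multiplication by $\varphi$ is bounded on $\mcF$.

\section{Local symmetries}\label{section3}

Let $v$ be an $n$-vertex, and let $V_v=\ell^2(\mcQ(v),w)$, a Hilbert space of dimension at most $4$. For a function $u$ on $S_v$, put
\[
\hat u(x)=\big(u(\phi_Q(x))\big)_{Q\in\mcQ(v)}.
\]
By \eqref{e:fold}, $u\mapsto\hat u$ is unitary from $L^2(S_v,\mu)$ onto $L^2(Q_n,\mu;V_v)$. Let $V_v^1\subset V_v$ consist of the vectors that take equal values on cells with a common vertical side, and define $V_v^2$ in the same way with horizontal sides. Then $u$ is continuous if and only if $\hat u$ is continuous, takes values in $V^1_v$ on the vertical side of $Q_n$ through $\pi_n(v)$, and takes values in $V_v^2$ on the horizontal one. We call these the \textit{matching conditions}.

\begin{deff}
Let $v,v'$ be $n$-vertices with $\pi_n(v)=\pi_n(v')$. A linear map $A:V_v\to V_{v'}$ is an \textit{intertwiner} if
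\[
AV_v^i\subset V_{v'}^i\quad\hbox{ and }\quad A^*V_{v'}^i\subset V_v^i\qquad\hbox{ for }i=1,2.
\]
We let $A$ act from $L^2(S_v)$ to $L^2(S_{v'})$ by $\widehat{Au}(x)=A\hat u(x)$.
\end{deff}

This action has norm $\|A\|$ and preserves the matching conditions. For $r\leq3^n$, the values of $Au$ on $B_\infty(v',r)$ depend only on the values of $u$ on $B_\infty(v,r)$, and the same holds for the complements of these balls.

\subsection{Symmetries of the Dirichlet form}

\begin{thm}\label{thm:sym}
For every $n\in\Z$, every intertwiner $A:V_v\to V_{v'}$ between $n$-vertices, and all $f\in\mcF_c(S_v)$ and $g\in\mcF_c(S_{v'})$,
\begin{equation}\label{e:sym}
Af\in\mcF_c(S_{v'})\quad\hbox{ and }\quad\mcE(Af,g)=\mcE(f,A^*g).
\end{equation}
\end{thm}
\begin{proof}
For $j\geq-n$, the identity \eqref{e:fold} also holds for $\mu_j$, so $A$ acts between the corresponding stars of $\tF_j$. A function with compact support in such a star is in $W^{1,2}$ if and only if its folded version is in $W^{1,2}$ and has traces that satisfy the matching conditions. Since $\nabla\widehat{Af}=A\nabla\hat f$, the operator $A$ is bounded in energy and \eqref{e:sym} holds for the form of $X^{(j)}$. Hence $A$ intertwines the resolvents, and therefore the semigroups, of $X^{(j)}$ killed on leaving the two stars.

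Fix $r<3^n$ and $t>0$. Let $f,g$ vanish at maximum distance $\geq r$ from $v,v'$ respectively. The difference between the semigroup $P^{(j)}_t$ of $X^{(j)}$ and its killed version has a nonnegative symmetric kernel. By (F2), for large $j$ and starting points within distance $r$ of the center, this kernel has mass at most
\[
\varepsilon(t)=C\exp\big(-c((3^n-r)^\beta/t)^{\frac1{\beta-1}}\big).
\]
So the Schur test gives, in $L^2(\mu_j)$,
\begin{equation}\label{e:almost}
\big|\langle P^{(j)}_tAf,g\rangle-\langle P^{(j)}_tf,A^*g\rangle\big|\leq2\varepsilon(t)\|A\|\,\|f\|\,\|g\|.
\end{equation}
If $f$ and $g$ are continuous on the union of the $n$-cells, then so are $Af$ and $A^*g$. By (F1) and the vague convergence of $\mu_j$, we obtain \eqref{e:almost} for $P_t$ in $L^2(\mu)$. By density it holds for all $f\in L^2(B_\infty(v,r))$ and $g\in L^2(B_\infty(v',r))$.

Put $\mcE_t(f,g)=t^{-1}\langle f-P_tf,g\rangle$. Since $\varepsilon(t)=o(t)$,
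\begin{equation}\label{e:almost2}
\mcE_t(Af,g)=\mcE_t(f,A^*g)+o(1)\quad\hbox{ as }t\to0.
\end{equation}
The operator $A'=(\|A\|^2-A^*A)^{1/2}$ on $V_v$ is also an intertwiner. Applying \eqref{e:almost2} to $A$ and to $A'$, we get
\[
\mcE_t(Af,Af)+\mcE_t(A'f,A'f)=\|A\|^2\mcE_t(f,f)+o(1).
\]
Thus $f\in\mcF$ implies $Af\in\mcF$. The same applies to $A^*$, and \eqref{e:sym} follows from \eqref{e:almost2}.
\end{proof}

\noindent\textbf{Remark.} The rest of the paper uses only \eqref{e:hk} and \eqref{e:sym}. So Theorems \ref{thm1}--\ref{thm3} hold for every strongly local regular Dirichlet form on $L^2(\tF,\mu)$ with these two properties. This class contains an exactly scale invariant form, by the averaging idea of \cite{KZ}. Indeed, the forms $\mcE^{[n]}$ of the processes $3^{-n}X_{3^{n\beta}t}$ satisfy \eqref{e:sym}, and \eqref{e:hk} with the same constants. Any two of their kernels satisfy $p'_t\leq Cp''_{Ct}$, so these forms are uniformly comparable. A Banach limit of $\mcE^{[n]}$ is scale invariant and satisfies \eqref{e:sym}, and it satisfies \eqref{e:hk} by the stability of this estimate \cite{GHL}.

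\subsection{Cuts}
If $\Omega$ is a union of $n$-cells, then multiplication by $\one_\Omega$ acts on $V_v$ as a coordinate projection. We call $\Omega$ a \textit{cut} if, at each $n$-vertex of type (d), it contains both arms or neither.

\begin{lem}\label{lem:near}
Let $\Omega$ be a cut. For every $n$-vertex $v$, there is an intertwiner $A_v:V_v\to V_v$ with $\|A_v-\one_\Omega\|\leq2\sqrt\rho$.
\end{lem}
\begin{proof}
Write $\chi$ for the projection $\one_\Omega$. We use the orthonormal basis $e_Q=w(Q)^{-1/2}\one_{\{Q\}}$ of $V_v$. Case (a) is trivial.

In case (b), the constant unit vector is $(\cos\theta,\sin\theta)$, where $\tan\theta=\sqrt\rho$. Let $O$ be the rotation by $\theta$, so that $\|O-I\|\leq\sqrt\rho$. In case (c), let $O$ be the tensor product of two such rotations, so that $\|O-I\|\leq2\sqrt\rho$. In both cases, each $V_v^i$ is spanned by some of the vectors $Oe_Q$. Hence $A_v=O\chi O^{-1}$ is an intertwiner, and
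\[
\|A_v-\chi\|=\|O\chi-\chi O\|=\|(1-\chi)(O-I)\chi-\chi(O-I)(1-\chi)\|\leq\|O-I\|.
\]

In case (d), let $P$ be the coordinate projection of the middle cell. Then $\chi\in\{0,I,P,I-P\}$. The orthogonal projection $\Pi$ onto the constants is an intertwiner, and $\|\Pi-P\|=(\frac{2\rho}{1+2\rho})^{1/2}$. We take $A_v=0,I,\Pi$ or $I-\Pi$ accordingly.
\end{proof}

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.42]
\fill[gray!35] (0,0) rectangle (6,6);
\fill[white] (5,2) rectangle (6,3);
\fill[white] (2,5) rectangle (3,6);
\draw[gray,very thin] (0,0) grid (9,9);
\fill (3,3) rectangle (6,6);
\foreach \x in {1,4,7}{\foreach \y in {1,4,7}{\fill (\x,\y) rectangle +(1,1);}}
\draw (0,0) rectangle (9,9);
\node[below left] at (0,0) {$v_0$};
\end{tikzpicture}
\caption{The cut $\Omega$ (gray) inside one $(n+2)$-cell. Holes are black.}
\label{fig:cut}
\end{figure}

\begin{lem}\label{lem:cut}
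Let $v_0$ be an $(n+2)$-vertex. There is a cut $\Omega$, made of $n$-cells, that contains the core $B_\infty(v_0,3^{n+2}/2)$ and lies within maximum distance $6\cdot3^n$ of $v_0$.
\end{lem}
\begin{proof}
In each $(n+2)$-cell at $v_0$, choose coordinates in which this cell is $[0,9]^2$ and $v_0=0$. Take all $n$-cells in $[0,6]^2$ except $[5,6]\times[2,3]$ and $[2,3]\times[5,6]$; see Figure \ref{fig:cut}. Let $\Omega$ be the union of all cells so chosen. The two inclusions are clear.

By Lemma \ref{lem:stars}, a vertex of type (d) that belongs to $\Omega$ is $v_0$, or a corner of the hole of an $(n+1)$-cell, or a corner of $[3,6]^2$. All cells at $v_0$ are in $\Omega$. In the second case the arms are edge children of one $(n+1)$-cell, and $\Omega$ contains all or none of the edge children of such a cell. In the third case, both arms at $(3,3)$ are in $\Omega$, while no arm at $(6,3)$, $(3,6)$ or $(6,6)$ is.
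\end{proof}

\section{Decay of solutions}\label{section4}

Let $v$ be an $n$-vertex, $z\in\CC$ and $u,f\in L^2(S_v)$. We say that \textit{$(H-z)u=f$ in $S_v$} if, for every $r<3^n$, there is $\tilde u\in\mcF_c(S_v)$ that equals $u$ on $B_\infty(v,r)$ and satisfies
\[
\mcE(\tilde u,g)=\langle zu+f,g\rangle\quad\hbox{ for all }g\in\mcF_c(B_\infty(v,r)).
\]
By locality, the left side does not depend on the choice of $\tilde u$. If $f=0$, we call $u$ a \textit{$z$-solution} in $S_v$. No condition is imposed on the outer boundary of the star.

Multiplying by the cutoff functions of \eqref{e:cs}, we see that every $u$ in the domain of $H$ satisfies this equation in every star, with $f=(H-z)u$. We also see that the equation can be restricted to smaller stars. By Theorem \ref{thm:sym}, for every intertwiner $A:V_v\to V_{v'}$,
\begin{equation}\label{e:move}
(H-z)u=f\hbox{ in }S_v\quad\Longrightarrow\quad(H-z)Au=Af\hbox{ in }S_{v'}.
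\end{equation}

We say that $\mathbf D(n,z)$ holds if
\[
\|u\|_{S_v'}\leq\tfrac14\|u\|_{S_v}\quad\hbox{ for every $n$-vertex $v$ and every $z$-solution $u$ in }S_v.
\]
The aim of this section is the following estimate.

\begin{thm}\label{thm:decay}
There is $a_0>0$ with the following property. Let $m\in\Z$, let $k\geq0$ be an integer, and let $a\geq a_03^{-m\beta}$. If $|z|\leq a$ and $\dist(z,[0,\infty))\geq aK^{-k}$, then $\mathbf D(m+2k+4,z)$ holds.
\end{thm}

The induction starts at negative energies, with a Caccioppoli inequality.

\begin{lem}\label{lem:start}
There is $a_0>0$ such that, for $a>0$ and every $(-a)$-solution $u$ in the star of an $n$-vertex $v$,
\[
\|u\|^2_{S_v'}\leq\frac{a_03^{-n\beta}}{16a}\|u\|_{S_v}^2.
\]
Moreover, the $(-a)$-solutions form a closed subspace of $L^2(S_v)$.
\end{lem}
\begin{proof}
We may assume that $u$ is real. Let $r<r'<3^n$, and let $\varphi$ be as in \eqref{e:cs} with $x=v$. Testing the equation with $\varphi^2u$ gives
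\begin{align*}
a\|\varphi u\|^2+\int\varphi^2d\Gamma(u,u)&=-2\int\varphi u\,d\Gamma(u,\varphi)\\
&\leq\frac12\int\varphi^2d\Gamma(u,u)+2\int u^2d\Gamma(\varphi,\varphi).
\end{align*}
So by \eqref{e:cs},
\[
a\|\varphi u\|^2+\frac14\int\varphi^2d\Gamma(u,u)\leq\frac{2C_S}{(r'-r)^\beta}\|u\|^2_{S_v}.
\]
The choice $r=\frac12\,3^n$, $r'=\frac34\,3^n$ proves the first claim. Using \eqref{e:cs} again, we also get $\mcE(\varphi u,\varphi u)\leq C(r'-r)^{-\beta}\|u\|_{S_v}^2$. Hence, if a sequence of solutions $u_i$ converges in $L^2(S_v)$, then $\varphi u_i$ converges in $\mcF$, and the limit is a solution.
\end{proof}

Next, a function that is close to a solution in every star must be small.

\begin{lem}\label{lem:patch}
Assume $\mathbf D(n,z)$, and let $g\in L^2(\tF)$. For each $n$-vertex $v$, let $h_v\in L^2(S_v)$ be such that $g-h_v$ is a $z$-solution in $S_v$. Then
\[
\|g\|\leq\frac52\Big(\sum_v\|h_v\|_{S_v}^2\Big)^{1/2}.
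\]
\end{lem}
\begin{proof}
For each $v$,
\[
\|g\|_{S_v'}\leq\|h_v\|_{S_v}+\tfrac14\|g-h_v\|_{S_v}\leq\tfrac54\|h_v\|_{S_v}+\tfrac14\|g\|_{S_v}.
\]
Taking the $\ell^2$ norm in $v$ and using \eqref{e:overlap}, we get $\|g\|\leq\frac54(\sum_v\|h_v\|_{S_v}^2)^{1/2}+\frac12\|g\|$.
\end{proof}

For $z,z'\in\CC\setminus[0,\infty)$, put
\[
\cond(z,z')=\sup_{\lambda\geq0}\frac{|\lambda-z'|}{|\lambda-z|}\cdot\sup_{\lambda\geq0}\frac{|\lambda-z|}{|\lambda-z'|}.
\]
The next proposition is the inductive step.

\begin{prop}\label{prop:step}
If $\mathbf D(n,z)$ holds and $\cond(z,z')\leq K$, then $\mathbf D(n+2,z')$ holds.
\end{prop}
\begin{proof}
Consider the bounded operator
\[
T=(H-z')(H-z)^{-1}=I+(z-z')(H-z)^{-1}.
\]
By the spectral theorem, $T$ is invertible and $\|T\|\,\|T^{-1}\|\leq K$. If $f\in L^2(\tF)$ is a $z'$-solution in a star $S_v$, then
\begin{equation}\label{e:shift}
(H-z)Tf=(z'-z)f+(z-z')f=0\quad\hbox{ in }S_v.
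\end{equation}

Let $S$ be the star of an $(n+2)$-vertex $v_0$, and let $u$ be a $z'$-solution in $S$, extended by zero. Let $\Omega$ be the cut of Lemma \ref{lem:cut}, and let $A_v$ be as in Lemma \ref{lem:near}. For an $n$-vertex $v$ within maximum distance $6\cdot3^n$ of $v_0$, we have $S_v\subset S$, and we define
\[
f_v=(\one_\Omega-A_v)(u|_{S_v})\ \hbox{ on }S_v,\qquad f_v=0\ \hbox{ elsewhere}.
\]
For all other $n$-vertices $v$ we have $\one_\Omega=0$ on $S_v$, and we put $f_v=0$. In both cases, $\one_\Omega u-f_v$ is a $z'$-solution in $S_v$ by \eqref{e:move}. By Lemma \ref{lem:near} and \eqref{e:overlap},
\[
\sum_v\|f_v\|^2\leq4\rho\sum_v\|u\|^2_{S_v}=16\rho\,\|u\|_S^2.
\]

By \eqref{e:shift}, $T(\one_\Omega u)-Tf_v$ is a $z$-solution in $S_v$ for every $n$-vertex $v$. Lemma \ref{lem:patch} gives
\[
\|T(\one_\Omega u)\|\leq\tfrac52\,\|T\|\cdot4\sqrt\rho\,\|u\|_S.
\]
Therefore $\|\one_\Omega u\|\leq10K\sqrt\rho\,\|u\|_S=\frac14\|u\|_S$. This is the claim, since $\Omega$ contains the core of $v_0$.
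\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By complex conjugation we may assume $\operatorname{Im}z\geq0$. Lemma \ref{lem:start} gives $\mathbf D(m,-a)$. We pass from $-a$ to $z$ in $k+2$ steps, along the sequence
\[
-a,\quad z+ia,\quad z+iaK^{-1},\quad\dots,\quad z+iaK^{-k},\quad z.
\]
Let $\lambda\geq0$. Since $|\lambda-z-ia|\geq a$, we have
\[
|\lambda-z-ia|\leq2(\lambda+a)\quad\hbox{ and }\quad\lambda+a\leq|\lambda-z-ia|+3a\leq4|\lambda-z-ia|.
\]
So $\cond\leq8$ for the first step. For $s>0$,
\[
|\lambda-z-is/K|\leq|\lambda-z-is|\leq K|\lambda-z-is/K|,
\]
so $\cond\leq K$ for the next $k$ steps. Finally, $aK^{-k}\leq|\lambda-z|$ gives
\[
|\lambda-z|\leq|\lambda-z-iaK^{-k}|\leq2|\lambda-z|,
\]
so $\cond\leq2$ for the last step. It remains to apply Proposition \ref{prop:step} $k+2$ times.
\end{proof}

\section{Spectral estimates}\label{section5}

We write $R(z)=(H-z)^{-1}$. For $a>0$, let $m(a)$ be the least integer $m$ with $a\geq a_03^{-m\beta}$. Then $3^{m(a)}\asymp a^{-1/\beta}$.

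\subsection{Upper bound on the spectrum}
We say that two $n$-vertices $v,v'$ have the same \textit{pattern} if $v'-v\in2\cdot3^n\Z^2$, and the translation by $v'-v$ maps $\mcQ(v)$ onto $\mcQ(v')$ and multiplies all weights by one constant. A multiple of this translation is then a unitary intertwiner. By Lemma \ref{lem:stars}, the number of patterns is bounded independently of $n$. Let $\mathcal S_n$ be a set consisting of one star of level $n$ for each pattern.

\begin{lem}\label{lem:local}
Let $E\in\sigma(H)$ and $\eta>0$, and put $I=[E-10\eta,E+10\eta]$. If $\mathbf D(n,E+i\eta)$ holds, then $\|\one_I(H)\one_S\|^2\geq\frac1{10}$ for some $S\in\mathcal S_n$.
\end{lem}
\begin{proof}
Put $z=E+i\eta$ and $M=\max_{S\in\mathcal S_n}\|\one_SR(z)\one_S\|$. For an $n$-vertex $v$, let $U_v:L^2(S_v)\to L^2(S)$ be a unitary intertwiner with $S\in\mathcal S_n$. Given $f\in L^2(\tF)$, let
\[
h_v=U_v^{-1}\one_SR(z)\one_SU_v(f|_{S_v}).
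\]
Then $\|h_v\|_{S_v}\leq M\|f\|_{S_v}$, and $(H-z)h_v=f$ in $S_v$ by \eqref{e:move}. So $R(z)f-h_v$ is a $z$-solution in $S_v$. Lemma \ref{lem:patch} and \eqref{e:overlap} give $\|R(z)\|\leq5M$.

Since $E\in\sigma(H)$, we have $\|R(z)\|=1/\eta$. Splitting $R(z)$ into its parts on $I$ and off $I$, we obtain
\[
\frac1{5\eta}\leq M\leq\frac1\eta\max_{S\in\mathcal S_n}\|\one_I(H)\one_S\|^2+\frac1{10\eta}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:cover}
For every $\Lambda>0$ and every integer $k\geq1$, the set $\sigma(H)\cap[0,\Lambda]$ can be covered by at most $C\,64^k$ intervals of length $80\Lambda K^{-k}$.
\end{prop}
\begin{proof}
Let $a=2\Lambda$, $m=m(a)$, $\eta=aK^{-k}$ and $n=m+2k+4$. By Theorem \ref{thm:decay}, $\mathbf D(n,E+i\eta)$ holds for all $E\in[0,\Lambda]$. Using the Hilbert--Schmidt norm, define a Borel measure on $\R$ by
\[
\nu(I)=\sum_{S\in\mathcal S_n}\|\one_I(H)\one_S\|_{\mathrm{HS}}^2.
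\]
Take $t=3^{m\beta}\asymp1/\Lambda$. By \eqref{e:hk}, $\int_Qp_{2t}(x,x)\,\mu(dx)\leq C$ for every $m$-cell $Q$. A star of level $n$ is covered by at most $4\cdot8^{n-m}$ such cells. Hence
\[
\nu((-\infty,11\Lambda])\leq e^{22\Lambda t}\sum_{S\in\mathcal S_n}\int_Sp_{2t}(x,x)\,\mu(dx)\leq C\,64^k.
\]
By Lemma \ref{lem:local}, $\nu([E-10\eta,E+10\eta])\geq\frac1{10}$ for every $E\in\sigma(H)\cap[0,\Lambda]$. So a subset of $\sigma(H)\cap[0,\Lambda]$ whose points are more than $20\eta$ apart has at most $C\,64^k$ elements. The closed intervals of length $40\eta$ centered at the points of a maximal such subset form the required cover.
\end{proof}

\subsection{Lower bound on the spectrum}
Polynomial approximation converts information on a spectrum into decay of the resolvent \cite{DMS}. We use this in the opposite direction. The argument needs only \eqref{e:hk}.

\begin{prop}\label{prop:uncountable}
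The set $\sigma(H)$ is uncountable.
\end{prop}
\begin{proof}
Suppose not. Then $\Sigma=\sigma(P_1)\subset[0,1]$ is compact and countable, so it has logarithmic capacity zero. By the Fekete--Szeg\H{o} theorem \cite[Section 5.5]{Ra}, there are monic polynomials $q_k$ of degree $k$, with zeros in $[0,1]$, such that $\varepsilon_k:=\sup_\Sigma|q_k|^{1/k}\to0$. Note that $q_k(2)\geq1$, and write
\[
\frac1{2-x}=r_k(x)+\frac{q_k(x)}{q_k(2)(2-x)}.
\]
Here $r_k$ is a polynomial of degree less than $k$. It is bounded by $2^{k+1}$ on the unit circle, and hence so are its coefficients.

Let $L=2\cdot3^j$ with $j$ large. Let $f$ and $g$ be the indicator functions of $F$ and of $F+(L,0)\subset\tF$. Both have norm $1$. Put
\[
G=\langle(2-P_1)^{-1}f,g\rangle=\sum_{i\geq0}2^{-i-1}\langle P_if,g\rangle.
\]
Keeping only the term $i=L$, we get $G\geq e^{-C_0L}$ from the lower bound in \eqref{e:hk}, with $C_0$ independent of $L$.

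Now let $\theta\in(0,1)$ and $k=\lfloor\theta L\rfloor$. By the upper bound in \eqref{e:hk}, $\langle P_if,g\rangle\leq C\exp(-c\theta^{-1/(\beta-1)}L)$ for $0\leq i<k$. Therefore
\[
G\leq Ck2^k\exp\big(-c\theta^{-1/(\beta-1)}L\big)+\varepsilon_k^k.
\]
For a fixed small $\theta$, both terms are $o(e^{-C_0L})$ as $L\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Proposition \ref{prop:cover} with the least $k$ such that $80K^{-k}\leq\delta$. Since $64^k=K^{k\gamma}\leq(80K/\delta)^\gamma$, this gives the required cover. The claims on dimension, measure and absolutely continuous spectrum follow. In particular $\sigma(H)$ is nowhere dense. By Proposition \ref{prop:uncountable} and the Cantor--Bendixson theorem, it is the union of a Cantor set and an at most countable set.
\end{proof}

\subsection{Decay of the resolvent}

\begin{proof}[Proof of Theorem \ref{thm3}]
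Note that $\eta\leq\Lambda$. Let $k\geq0$ be the least integer with $\Lambda K^{-k}\leq\eta$, and let $n=m(\Lambda)+2k+4$. By Theorem \ref{thm:decay}, $\mathbf D(n,z)$ holds. Also,
\[
3^n\leq C\Lambda^{-1/\beta}(\Lambda/\eta)^\kappa.
\]
Let $f\in L^2(\tF)$ vanish outside $Z$. For $s\geq0$, let $M(s)$ be the $L^2$ norm of $R(z)f$ on the set $Y_s$ of points at maximum distance at least $s$ from $Z$. If a core of level $n$ meets $Y_{s+2\cdot3^n}$, then the corresponding star lies in $Y_s\setminus Z$, so $R(z)f$ is a $z$-solution there. By $\mathbf D(n,z)$ and \eqref{e:overlap},
\[
M(s+2\cdot3^n)\leq\tfrac12M(s).
\]
Since $M(0)\leq\|f\|/\eta$, iteration gives \eqref{e:ct}.

For \eqref{e:transport}, write $e^{-(1+it)H}$ as the Cauchy integral of $e^{-(1+it)z}R(z)$ over the curve $\dist(z,[0,\infty))=1/t$. For $z$ on this curve, put $\Lambda=1+\max\{\operatorname{Re}z,0\}$. Then $|z|\leq\Lambda$ and $|e^{-(1+it)z}|\leq e^{3-\Lambda}$. As $\Lambda^{1/\beta-\kappa}\geq1/\Lambda$, the estimate \eqref{e:ct} gives
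\[
|e^{-(1+it)z}|\,\|\one_YR(z)\one_Z\|\leq Ct\exp\Big(-\Lambda-\frac{c\,rt^{-\kappa}}\Lambda\Big)\leq Ct\exp\Big(-\frac\Lambda2-\sqrt{2c\,rt^{-\kappa}}\Big).
\]
Integration along the curve finishes the proof.
\end{proof}

\section{The compact carpet}\label{section6}

Let $\pi=\pi_0$, which maps $\tF$ onto $F$. For Brownian motion, folding gives the reflected process on $F$ \cite{BBKT}, and Neumann eigenfunctions can be unfolded to larger carpets \cite{BHS}. We first check the corresponding facts for $X$.

\begin{lem}\label{lem:folding}
For $f\in C(F)$, $t>0$ and $x\in\tF$, we have $P_t(f\circ\pi)(x)=P_t(f\circ\pi)(\pi(x))$.
\end{lem}
\begin{proof}
For $a>0$, let $u=\int_0^\infty e^{-at}P_t(f\circ\pi)\,dt$. This is a bounded continuous function. It is the bounded pointwise limit of $R(-a)(\one_{B(0,L)}f\circ\pi)$ as $L\to\infty$. On a given star, any two of these functions with large $L$ differ by a $(-a)$-solution. So by the last part of Lemma \ref{lem:start}, $(H+a)u=f\circ\pi$ in every star. Put
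\[
D=\sup\{\|u\circ\phi_Q-u\circ\phi_{Q'}\|_F:\ Q,Q'\hbox{ are $0$-cells}\}<\infty.
\]

Fix a corner $v$ of $[0,1]^2$, and let $\bar u$ be the weighted mean of the functions $u\circ\phi_Q$, $Q\in\mcQ(v)$. Every $0$-cell $Q'$ has a corner $v'$ with $\pi(v')=v$. The map $A:V_v\to V_{v'}$ that replaces a vector by its weighted mean is an intertwiner, because the ranges of $A$ and $A^*$ consist of constants. It sends $f\circ\pi$ to $f\circ\pi$. By \eqref{e:move}, $Au-u$ is a $(-a)$-solution in $S_{v'}$. Its folded components $\bar u-u\circ\phi_Q$ have norm at most $D$, and the weights in $\mcQ(v')$ are comparable. So Lemma \ref{lem:start} gives
\[
\|\bar u-u\circ\phi_{Q'}\|_{F\cap S'_v}\leq Ca^{-1/2}D.
\]
The four sets $F\cap S_v'$ cover $F$ up to a null set, and $Q'$ is arbitrary. Hence $D\leq Ca^{-1/2}D$. For all large $a$ this forces $D=0$, that is, $u=u\circ\pi$. The lemma follows from the uniqueness of the Laplace transform.
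\end{proof}

Thus $\pi(X)$ is a diffusion on $F$ with semigroup $P_t^Ff=P_t(f\circ\pi)|_F$. By \eqref{e:fold}, it has the continuous density
\[
p^F_t(x,y)=\sum_Qw(Q)\,p_t(x,\phi_Q(y)),
\]
where the sum runs over all $0$-cells. We have $w(Q)\leq1$, and $|x-\phi_Q(y)|\geq\max\{|x-y|,\dist(F,Q)\}$ for $x,y\in F$. Therefore $p_t^F$ satisfies the upper bound in \eqref{e:hk} for $t\leq1$, with other constants. The lower bound holds because $p^F_t\geq p_t$.

\begin{lem}\label{lem:inclusion}
The semigroup $P^F_t=e^{-tH_F}$ is symmetric on $L^2(F,\mu)$, the spectrum of $H_F$ is discrete, and $\sigma(H_F)\subset\sigma(H)$.
\end{lem}
\begin{proof}
For $0<\varepsilon\leq1$ and $f\in C(F)$, put $\chi_\varepsilon(x)=e^{-\varepsilon|x|}$ and $J_\varepsilon f=\chi_\varepsilon\cdot(f\circ\pi)/\|\chi_\varepsilon\|$. On each $0$-cell, $\chi_\varepsilon$ varies by a factor of at most $e^{2\varepsilon}$. So by \eqref{e:fold},
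\begin{equation}\label{e:isometry}
\langle J_\varepsilon f,J_\varepsilon g\rangle\to\int_Ff\bar g\,d\mu\quad\hbox{ as }\varepsilon\to0.
\end{equation}
We have $|\chi_\varepsilon(y)-\chi_\varepsilon(x)|\leq\varepsilon e^{|x-y|}\chi_\varepsilon(x)$. By \eqref{e:hk}, $\int p_t(x,y)e^{|x-y|}\mu(dy)$ is bounded in $x$ for each $t$. Together with Lemma \ref{lem:folding}, this gives
\begin{equation}\label{e:commute}
\|P_tJ_\varepsilon f-J_\varepsilon P^F_tf\|\leq C(t)\,\varepsilon\sup_F|f|.
\end{equation}
The symmetry of $P^F_t$ now follows from that of $P_t$. Since $p^F_t$ is continuous on $F\times F$, the spectrum of $H_F$ is discrete and its eigenfunctions are continuous. If $H_Ff=\lambda f$ and $f\neq0$, then \eqref{e:isometry} and \eqref{e:commute} show that $e^{-\lambda}\in\sigma(P_1)$. Hence $\lambda\in\sigma(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $C$ be the constant in Theorem \ref{thm1}, and fix $\delta$ with $C\delta^{1-\gamma}\leq\frac14$. Then $\sigma(H)\cap[0,2\Lambda]$ is covered by at most $C\delta^{-\gamma}$ intervals of total length at most $\Lambda/2$. Their complement in $[\Lambda,2\Lambda]$ contains an interval of length $c\Lambda$. By Lemma \ref{lem:inclusion}, this interval contains no eigenvalue of $H_F$.

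For $n\geq0$ and $t\asymp3^{-n\beta}$, each of the $8^n$ cells of level $-n$ in $[0,1]^2$ contributes an amount comparable to $1$ to $\Tr e^{-tH_F}=\int_Fp_t^F(x,x)\,\mu(dx)$. Hence $\Tr e^{-tH_F}\asymp t^{-d_s/2}$ for $t\leq1$, and in particular $N(\lambda)\leq C\lambda^{d_s/2}$ for $\lambda\geq1$.

Suppose that one of the two limits exists. By Karamata's Abelian and Tauberian theorems, both exist, and they are positive and finite. Then $N(\theta\lambda)/N(\lambda)\to\theta^{d_s/2}>1$ for every $\theta>1$. By the first paragraph, however, there are $\theta>1$ and arbitrarily large $\lambda$ with $N(\theta\lambda)=N(\lambda)$. This contradiction completes the proof.
\end{proof}

\end{document}
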